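\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}
\title[On diffeomorphisms of non-rational real surfaces]
{On diffeomorphisms of non-rational real surfaces \\ approximated by birational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a geometrically rational real surface whose real locus has two or three components, a diffeomorphism preserving each component is a limit of birational diffeomorphisms if and only if it preserves certain canonical normal subgroups of the fundamental groups. This settles, for these surfaces, the density problem left open by Koll\'ar--Mangolte and Blanc--Mangolte.
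\end{abstract}
\maketitle

\section{Introduction}

Let $X$ and $X'$ be smooth projective surfaces over $\R$ which have real points. A real birational map $f\colon X\dashrightarrow X'$ is a {\em birational diffeomorphism\/} if $f$ and $f^{-1}$ are defined at all real points. For $X=X'$, these maps form a group $\Aut(X(\R))$. A diffeomorphism $X(\R)\to X'(\R)$ is {\em approximable\/} if it is a limit of birational diffeomorphisms in the $C^\infty$ topology. Two questions arise at once: {\em Which diffeomorphisms are approximable, and for which $X$ is $\Aut(X(\R))$ dense in $\Diff(X(\R))$?\/}

For rational surfaces, Koll\'ar and Mangolte proved that there is no obstruction:

\begin{thm}[{\cite[Theorem 4]{KM}}]
If $X$ is rational over $\R$, then $\Aut(X(\R))$ is dense in $\Diff(X(\R))$.
\end{thm}

They also observed that density requires $X$ to be geometrically rational, that is, rational over $\mathbb C$. Such a surface is rational over $\R$ exactly when $X(\R)$ is connected. They suggested that conic bundles with four singular fibres, whose real loci have two components, are probably the only other case where density holds. Blanc and Mangolte \cite{BM} showed that density fails for surfaces with five or more components, for conic bundles and minimal surfaces with four components, and for a general minimal surface with three components. They also obtained the following result on finite sets of points. The group $\Aut(X(\R))$ is called {\em very transitive\/} if every homeomorphism of $X(\R)$ agrees with one of its elements on any given finite set.

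\begin{thm}[{\cite[Theorems 1 and 2]{BM}}]\label{thm:BM}
Let $X$ be geometrically rational, and let $X(\R)$ have two or three components.

{\rm (1)} Let $(p_1,\dots,p_n)$ and $(q_1,\dots,q_n)$ be tuples of distinct points such that $p_i$ and $q_i$ lie on the same component for each $i$. Then an element of $\Aut(X(\R))$ sends every $p_i$ to $q_i$.

{\rm (2)} If there are two components, $\Aut(X(\R))$ is very transitive. If there are three components $M_1,M_2,M_3$, it is very transitive if and only if there is a morphism $\pi\colon X\to\PP^1$ with rational general fibre such that every permutation of the intervals $\pi(M_i)$ which respects the topological types of the $M_i$ is realized by an automorphism of $\PP^1$.
\end{thm}

To our knowledge, density has not been proved for any surface with disconnected real locus, and it has not been decided for any geometrically rational surface with two components.

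We answer both questions for all geometrically rational surfaces with two or three components. The answer involves a new invariant, the {\em canonical marking\/} $\Lambda_X$, which assigns a normal subgroup of $\pi_1(M)$ to each component $M$ of $X(\R)$. If $X$ is the blow-up of a minimal surface at distinct real points, these subgroups are normally generated by the squares of the exceptional circles.

A birational map is defined outside a finite set, so it induces a bijection between the sets of components of the real loci. We call a diffeomorphism $X(\R)\to X'(\R)$ {\em admissible\/} if it induces the same bijection as some birational map. For example, a diffeomorphism of $X(\R)$ which preserves every component is admissible. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $X$ and $X'$ be geometrically rational surfaces whose real loci have two or three components. A diffeomorphism $X(\R)\to X'(\R)$ is approximable if and only if it is admissible and sends $\Lambda_X$ to $\Lambda_{X'}$.
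\end{thm}

Let $N_g$ denote the connected sum of $g$ real projective planes.

\begin{cor}\label{cor:dense}
Let $X$ be geometrically rational, and let $X(\R)$ have two or three components. Then $\Aut(X(\R))$ is dense in $\Diff(X(\R))$ if and only if it is very transitive and every component of $X(\R)$ is diffeomorphic to $S^2$, $N_1$, $N_2$ or $N_3$.
\end{cor}

For example, the real locus of $x^2+y^2=-(z^2-1)(z^2-4)$ consists of two spheres. If we blow up $g_1$ points on one sphere and $g_2$ points on the other, density holds exactly when $g_1,g_2\le 3$. Thus the expected density holds for minimal conic bundles with four singular fibres, but fails for most of their blow-ups. Nor are two components the only new case: density holds for every geometrically rational surface with real locus $S^2\sqcup N_1\sqcup N_2$.

The obstruction itself is available for any number of components:

\begin{thm}\label{thm:index}
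Let $X$ be geometrically rational. If $X(\R)$ is disconnected and has a component $N_g$ with $g\ge4$, then the image of $\Aut(X(\R))$ in the mapping class group of $X(\R)$ has infinite index.
\end{thm}

One family is not decided by these results and those of \cite{KM,BM}. It consists of the blow-ups of minimal del Pezzo surfaces of degree $2$ with four spheres, in which no component has more than three crosscaps. For these surfaces $\Aut(X(\R))$ is countable \cite[Corollary 11]{BM}, and we do not know whether it can be dense.

\section{The canonical marking}\label{sec:marking}

From now on, every algebraic surface is smooth, projective and geometrically rational, and has disconnected real locus. All algebraic maps are defined over $\R$. A closed point is a real point or a pair of conjugate imaginary points. We write $B_\Sigma$ for the blow-up at a finite set $\Sigma$, both for algebraic surfaces and for smooth $2$-manifolds. We use two classical results.

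\begin{thm}[{\cite{Co}; see \cite[Theorem 7, Propositions 9 and 10]{BM}}]\label{thm:minimal}
Every surface as above has a birational morphism onto a minimal surface $Z$, which is one of the following.

{\rm (1)} A conic bundle $\pi\colon Z\to\PP^1$ of Picard number $2$ with $2r\ge4$ singular fibres. Here $Z(\R)$ consists of $r$ spheres, which lie over $r$ disjoint intervals.

{\rm (2)} A del Pezzo surface of degree $2$ and Picard number $1$. Here $Z(\R)$ consists of four spheres.

{\rm (3)} A del Pezzo surface of degree $1$ and Picard number $1$. Here $Z(\R)$ consists of $N_1$ and four spheres, and every birational map from $Z$ to a minimal surface is an isomorphism.
\end{thm}

\begin{thm}[{\cite[Theorems 2.5 and 2.6]{Is}}]\label{thm:links}
Every birational map between surfaces in this list is a composition of links $\beta_2\beta_1^{-1}\colon Z_1\dashrightarrow Z_2$ between surfaces in this list, where each $\beta_i\colon Y\to Z_i$ is an isomorphism or the blow-up of one closed point. A link between two conic bundles is an isomorphism of surfaces or sends general fibres to fibres.
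\end{thm}

Let $M$ be a closed $2$-manifold. A {\em marking\/} $\Lambda$ of $M$ is a choice of a normal subgroup of the fundamental group of each component. Since the subgroups are normal, we may regard $\Lambda$ as a set of free homotopy classes of loops. The marking by trivial subgroups is denoted by $1$.

Suppose that every component of $M$ is a sphere or is non-orientable. A {\em crosscap system\/} on $M$ is a union $C$ of disjoint one-sided smooth simple closed curves, with exactly $g$ curves on each component diffeomorphic to $N_g$. Cutting $N_g$ along a crosscap system gives a sphere with $g$ holes, so any two crosscap systems on $N_g$ are related by a diffeomorphism. We denote by $\Lambda(C)$ the marking normally generated by the squares of the curves of $C$.

Let $\beta\colon B_pM\to M$ be the blow-up of a point, with exceptional circle $e$. For a marking $\Lambda$ of $M$, let $\beta^*\Lambda$ be the marking of $B_pM$ normally generated by those loops in $B_pM\setminus e=M\setminus\{p\}$ which belong to $\Lambda$.

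\begin{lem}\label{lem:pull}
{\rm (1)} The map $\Lambda\mapsto\beta^*\Lambda$ is injective.

{\rm (2)} If two distinct points of $M$ are blown up, the resulting marking does not depend on their order.

{\rm (3)} If $C$ is a crosscap system avoiding $p$, then $\beta^*\Lambda(C)=\Lambda(C\cup e)$.
\end{lem}

\begin{proof}
Choose loops $\gamma_i$ which avoid $p$ and normally generate $\Lambda$. Together with a small loop about $p$, they normally generate the preimage of $\Lambda$ in $\pi_1(M\setminus\{p\})$. Hence $\beta^*\Lambda$ is normally generated by the $\gamma_i$ and $e^2$. Its image under $\beta_*$ is $\Lambda$, which gives (1). For (2), choose the $\gamma_i$ to avoid both points. For (3), take the squares of the curves of $C$.
\end{proof}

Let $\beta\colon Y\to X$ be a birational morphism and $\Lambda$ a marking of $X(\R)$. We define $\beta^*\Lambda$ by factoring $\beta$ into blow-ups of closed points and pulling back step by step. The blow-up of an imaginary pair changes neither the real locus nor the marking. Two factorizations differ by successive interchanges of blow-ups at distinct points of one surface. Hence, by Lemma \ref{lem:pull}, the map $\beta^*$ is well defined and injective, and $(\beta\gamma)^*=\gamma^*\beta^*$.

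\begin{thm}\label{thm:marking}
Let $\beta\colon X\to Z$ be a birational morphism onto a minimal surface. The marking $\Lambda_X=\beta^*1$ does not depend on $\beta$ or $Z$, and it equals $\Lambda(C)$ for some crosscap system $C$. Every birational diffeomorphism $X\dashrightarrow X'$ sends $\Lambda_X$ to $\Lambda_{X'}$.
\end{thm}

\begin{proof}
Let $\Lambda_i$ be a marking of $X_i(\R)$ for $i=1,2$. We call a birational map $f\colon X_1\dashrightarrow X_2$ {\em compatible\/} with these markings if $\beta_1^*\Lambda_1=\beta_2^*\Lambda_2$ for some resolution $f=\beta_2\beta_1^{-1}$ by birational morphisms $\beta_i\colon Y\to X_i$. Any two resolutions are dominated by a third, and pull-back is injective. So the equality then holds for every resolution. It follows that inverses and compositions of compatible maps are compatible.

Consider a link $\beta_2\beta_1^{-1}\colon Z_1\dashrightarrow Z_2$ which is not an isomorphism. By Theorem \ref{thm:minimal}, the components of $Z_1(\R)$ and $Z_2(\R)$ are spheres. Each $\beta_i$ blows up at most one real point. Hence every component of $Y(\R)$ is a sphere or a projective plane. The square of every loop in such a component is trivial, so $\beta_1^*1=1=\beta_2^*1$. By Theorem \ref{thm:links}, every birational map between minimal surfaces is therefore compatible with the trivial markings.

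Now let $\beta\colon X\to Z$ and $\beta'\colon X'\to Z'$ be birational morphisms onto minimal surfaces. Every birational map $f\colon X\dashrightarrow X'$ has the form $\beta'^{-1}f_0\beta$ with $f_0\colon Z\dashrightarrow Z'$. So it is compatible with $\beta^*1$ and $\beta'^*1$. The case $f=\mathrm{id}$ shows that $\Lambda_X$ is well defined.

If $f$ is a birational diffeomorphism, it has a resolution in which $\beta_1$ blows up only imaginary points. Then $\beta_2=f\beta_1$ is bijective on real points, so it also blows up only imaginary points. In this case compatibility says that $f$ sends $\Lambda_X$ to $\Lambda_{X'}$.

Finally, the trivial markings of $S^2$ and $N_1$ are given by crosscap systems. A crosscap system can be isotoped off a point, so Lemma \ref{lem:pull}(3) shows inductively that $\Lambda_X$ is given by one.
\end{proof}

Two sufficiently close diffeomorphisms are homotopic. Hence every approximable diffeomorphism is admissible and preserves the canonical marking. This is the ``only if'' part of Theorem \ref{thm:main}.

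\section{Generators for the subgroup of $\mathcal M(N_g)$ preserving the marking}\label{sec:mcg}

Let $\mathcal M(N_g)$ be the mapping class group of $N_g$. Place points $p_1,\dots,p_g$ in order on the equator of $S^2$, and regard $N_g$ as the blow-up at these points. The exceptional circles form a crosscap system $E=e_1\cup\dots\cup e_g$. Let $\mathcal H_g\subset\mathcal M(N_g)$ be the stabilizer of $\Lambda(E)$. Since $\mathcal M(N_1)$ is trivial, we assume $g\ge2$ in the following theorem.

The {\em crosscap transposition\/} $u_i$ is the lift to $N_g$ of the half twist about the equatorial arc from $p_i$ to $p_{i+1}$. Take a smooth circle through $p_1$ and $p_2$ which runs closely along the two sides of the first arc. Its strict transform in $B_{p_1}S^2=N_1$ is a one-sided curve through $p_2$. The {\em crosscap slide\/} $\rho$ is the lift to $N_g$ of the diffeomorphism of $N_1$ which pushes $p_2$ once along this curve.

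\begin{thm}\label{thm:H}
{\rm (1)} The group $\mathcal H_g$ is generated by $u_1,\dots,u_{g-1}$ and $\rho$.

{\rm (2)} If $g\le3$, then $\mathcal H_g=\mathcal M(N_g)$.

{\rm (3)} If $g\ge4$, there is a Dehn twist no non-zero power of which lies in $\mathcal H_g$.
\end{thm}

We prepare two lemmas, which are also used in the next section.

\begin{lem}\label{lem:descend}
Let $M$ and $M'$ be closed $2$-manifolds. A diffeomorphism $B_\Sigma M\to B_{\Sigma'}M'$ which maps the exceptional circles onto the exceptional circles is isotopic to the lift of a diffeomorphism $(M,\Sigma)\to(M',\Sigma')$.
\end{lem}

\begin{proof}
A neighbourhood of an exceptional circle is the tautological line bundle over $\PP^1(\R)$. By isotopy extension and the uniqueness of tubular neighbourhoods, we may assume that the diffeomorphism is an isometry on each exceptional circle and an isometric bundle map near it. There are exactly two such bundle maps over an isometry of $\PP^1(\R)$, and they are the lifts of two elements $\pm A$ of $O(2)$. So the diffeomorphism descends.
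\end{proof}

Let $C=c_1\cup\dots\cup c_g$ be a crosscap system on $N_g$. The classes $[c_i]$ form an orthonormal basis of $H_1(N_g;\Z/2)$. In particular, a loop is one-sided if and only if it crosses $C$ an odd number of times. Writing a letter $s_i$ whenever a loop crosses $c_i$ defines a homomorphism
$$
\omega\colon\pi_1(N_g)\longrightarrow\langle s_1,\dots,s_g\mid s_1^2,\dots,s_g^2\rangle .
$$
In the usual presentation $\langle x_1,\dots,x_g\mid x_1^2\cdots x_g^2\rangle$, where $x_i$ is freely homotopic to $c_i$, we have $\omega(x_i)=s_i$. Thus $\ker\omega=\Lambda(C)$. In the target of $\omega$, a cyclically reduced word of length at least two has infinite order.

An {\em elementary move\/} replaces one curve $c_i$ of $C$ by a one-sided simple closed curve $c'$ which crosses $c_i$ transversely in one point and misses the other curves. The result $C'$ is a crosscap system, and $C$ is obtained from $C'$ by an elementary move. Since $\omega(c')$ is conjugate to $s_i$, we have $\Lambda(C')\subset\Lambda(C)$. By symmetry, $\Lambda(C')=\Lambda(C)$.

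The converse is proved by a version of the classical surgery along waves for meridian systems of handlebodies.

\begin{lem}\label{lem:moves}
Crosscap systems $C$ and $D$ with $\Lambda(C)=\Lambda(D)$ are related by a finite sequence of isotopies and elementary moves.
\end{lem}

\begin{proof}
We may work on one component $N_g$ and assume that $C$ and $D$ are transverse. We use induction on $|C\cap D|$. Every curve of $D$ crosses $C$ an odd number of times.

Suppose that a curve $d$ of $D$ crosses $C$ more than once. Since $\omega(d)^2=1$, the cyclic word of $d$ has two equal consecutive letters. So there is an arc $\alpha\subset d$ whose two distinct ends lie on one curve $c$ of $C$ and whose interior misses $C$. These ends divide $c$ into two arcs. Joining each of them to $\alpha$ gives two simple closed curves whose classes add up to $[c]$. One of these curves, say $c_0=\alpha\cup\gamma$, is one-sided.

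At each end of $\alpha$, the curves $c$ and $d$ divide a small disc into four sectors, one of which is bounded by $\alpha$ and $\gamma$. Take a smooth simple closed curve $c'$ close to $c_0$ which passes the corners through these two sectors, runs parallel to $\alpha$ and $\gamma$, and crosses each of $\alpha$ and $\gamma$ at most once. Since $c_0$ is one-sided, $c'$ crosses $c_0$ an odd number of times, hence exactly once. Since $c'$ is one-sided, it must cross $C$, so this crossing lies on $\gamma$. Replacing $c$ by $c'$ is therefore an elementary move. Moreover, $c'$ meets $D$ once near each point of $D\cap\operatorname{int}\gamma$ and nowhere else. So $|c'\cap D|\le|c\cap D|-2$, and the induction applies.

It remains to consider the case where each curve of $D$ crosses $C$ exactly once. A curve of $D$ which crosses $c_i$ has class $[c_i]$, and the curves of $D$ have distinct classes. So we can number them so that $d_i$ crosses $c_i$. Replacing $c_i$ by $d_i$ for $i=1,\dots,g$ in turn is a sequence of elementary moves.
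\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
(1) Let $H$ be the subgroup generated by the $u_i$ and $\rho$. The marking $\Lambda(E)$ is the pull-back of the trivial marking of $S^2$, and also of the trivial marking of $B_{p_1}S^2$. Hence $H\subset\mathcal H_g$.

Since $\mathcal M(N_1)$ is trivial, the mapping class group of $(B_{p_1}S^2,\{p_2,\dots,p_g\})$ is a quotient of the braid group of the projective plane. This braid group is generated by the standard half twists and the push defining $\rho$ \cite{VB}. So $H$ contains the lift of every diffeomorphism of this pair. In particular, it contains the lift of the reflection in the equator. That reflection and the half twists generate the full mapping class group of $(S^2,\{p_1,\dots,p_g\})$. By Lemma \ref{lem:descend}, $H$ contains the stabilizer of $E$.

Suppose that $C$ is obtained from $E$ by one elementary move. After applying a product of the $u_i$, we may assume that $e_1$ is the curve replaced. The complement of any one-sided simple closed curve in $B_{p_1}S^2$ is a disc. So a diffeomorphism preserving $\{p_2,\dots,p_g\}$ sends $e_1$ to the new curve, and $C$ lies in the $H$-orbit of $E$. It follows that this orbit is closed under elementary moves. By Lemma \ref{lem:moves}, it contains $\phi(E)$ for every $\phi\in\mathcal H_g$. Hence $H=\mathcal H_g$.

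(2) For $g=2$, the subgroup $\Lambda(E)$ is generated by the central element $x_1^2$, and the quotient $\Z/2*\Z/2$ has trivial centre. So $\Lambda(E)$ is the centre of $\pi_1(N_2)$, and every diffeomorphism preserves it.

For $g=3$, the group $\mathcal M(N_3)$ is generated by two Dehn twists and a crosscap slide, each supported in the preimage of a disc containing exactly two of the points $p_i$ \cite{Ch}. Each generator is thus the lift of a diffeomorphism of the Klein bottle obtained by blowing up those two points. By the case $g=2$ and Lemma \ref{lem:pull}(3), it preserves $\Lambda(E)$.

(3) Let $b$ be the strict transform of a smooth circle which passes through $p_1,p_2,p_3,p_4$ in order and misses the other points. It is two-sided. Let $t_b$ be the Dehn twist about $b$.

Take a curve $a$ close to $e_1$ which crosses $e_1$ once and crosses $b$ once, and use $a\cap b$ as the base point. Then $\omega(a)=s_1$. After orienting $b$ and exchanging the names of $p_2$ and $p_4$ if necessary, we have $\omega(b)=s_1s_2s_3s_4$. For $n\ge1$, the loop $t_b^n(a)$ is freely homotopic to $ab^n$ or $ab^{-n}$. Its image under $\omega$ is therefore conjugate to
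$$
s_2s_3s_4(s_1s_2s_3s_4)^{n-1}\quad\text{or}\quad(s_4s_3s_2s_1)^{n-1}s_4s_3s_2 .
$$
Both words are cyclically reduced of length $4n-1$, so they have infinite order. Thus $a^2\in\Lambda(E)$ but $t_b^n(a)^2\notin\Lambda(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
By Theorem \ref{thm:marking}, we can identify the given component and its canonical marking with $(N_g,\Lambda(E))$. Extend $t_b$ by the identity on the other components. Its powers lie in distinct cosets of the stabilizer of $\Lambda_X$, and this stabilizer contains the image of $\Aut(X(\R))$.
\end{proof}

\begin{rem}
Elementary moves do not change the classes $[c_i]$. So $\Lambda_X$ determines an unordered basis of $H_1(X(\R);\Z/2)$, and hence the $\Z/4$-valued quadratic form equal to $1$ on this basis. Quadratic forms of this kind correspond to $\mathrm{Pin}^-$ structures; such structures attached to conic bundles appear, for a different purpose, in \cite{FK}. The marking is a finer invariant, since $t_b^2$ acts trivially on $H_1(N_g;\Z/2)$.
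\end{rem}

\section{Approximation of diffeomorphisms preserving $\Lambda_X$}

In this section, all real loci have two or three components. By Theorem \ref{thm:minimal}, the minimal surfaces are then conic bundles. We first state the approximation theorem for minimal surfaces and deduce Theorem \ref{thm:main} from it. Its proof occupies the three subsections which follow.

\begin{thm}\label{thm:min-approx}
Let $Z$ and $Z'$ be minimal, let $\phi\colon Z(\R)\to Z'(\R)$ be an admissible diffeomorphism, and let $\Sigma\subset Z(\R)$ be finite. Then $\phi$ is a limit of birational diffeomorphisms which agree with $\phi$ on $\Sigma$.
\end{thm}

Compositions and inverses of approximable diffeomorphisms are approximable. We call a surface {\em standard\/} if it is given as $Y=B_\Sigma Z$, with $Z$ minimal and $\Sigma\subset Z(\R)$ finite. Its exceptional circles form a crosscap system $E_Y$, and $\Lambda_Y=\Lambda(E_Y)$.

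A birational diffeomorphism is a local isomorphism at each real point. So, if it sends $\Sigma$ to $\Sigma'$, it lifts to a birational diffeomorphism of the blow-ups. Lifting is continuous in the $C^\infty$ topology. Indeed, if $F(0)=0$ in local coordinates, then in the chart $(s,t)\mapsto(s,st)$ the lift is determined by
$$
F(s,st)/s=\int_0^1 dF_{(\tau s,\tau st)}(1,t)\,d\tau .
$$
Theorem \ref{thm:min-approx} therefore gives:

\begin{cor}\label{cor:lift}
The lift to the blow-ups of an admissible diffeomorphism $(Z(\R),\Sigma)\to(Z'(\R),\Sigma')$ between minimal surfaces is approximable. \qed
\end{cor}

Next we realize elementary moves by elementary transformations of conic bundles.

\begin{lem}\label{lem:realize}
Let $Y$ be standard, and let $C$ be obtained from $E_Y$ by an elementary move. Then there are a standard surface $Y'$ and an approximable diffeomorphism $\psi\colon Y(\R)\to Y'(\R)$ such that $\psi(C)=E_{Y'}$.
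\end{lem}

\begin{proof}
Write $Y=B_\Sigma Z$. Let $c$ be the curve which replaces the exceptional circle over $p\in\Sigma$. Since $c$ crosses that circle transversely in one point, it is the strict transform of a smooth simple closed curve $\bar c\subset Z(\R)$ with $\bar c\cap\Sigma=\{p\}$. The component containing $\bar c$ is a sphere. So a diffeomorphism isotopic to the identity sends $\bar c$ to the real locus of a smooth fibre $F$ of the conic bundle. By Corollary \ref{cor:lift}, we may replace $\Sigma$ by its image and assume that $\bar c=F(\R)$.

The strict transform of $F$ in $B_pZ$ is a real $(-1)$-curve. Contracting it gives a minimal conic bundle $Z'$. Since $F$ contains no other point of $\Sigma$, the morphism $Y\to Z'$ is a blow-up at distinct real points. Its exceptional circles are the curves of $C$.
\end{proof}

Part (2) of the next lemma is the separation of infinitely near points, which goes back to \cite{BH} and is proved for these surfaces in \cite{BM}. The passage from (1) to (3) follows \cite{KM}.

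\begin{lem}\label{lem:identity}
{\rm (1)} If $Y$ is standard and $q\in Y(\R)$, there is a birational diffeomorphism $f$ from $Y$ to a standard surface $Y'$ with $f(q)\notin E_{Y'}$.

{\rm (2)} Every surface is birationally diffeomorphic to a standard surface.

{\rm (3)} Every diffeomorphism of a real locus which is isotopic to the identity is approximable.
\end{lem}

\begin{proof}
(1) We may assume that $q$ lies on the exceptional circle over a point $p$. Take a small smooth circle through $p$ whose tangent direction at $p$ is different from $q$. Its strict transform defines an elementary move from $E_Y$ to a system $C$ with $q\notin C$. Any birational diffeomorphism close enough to the map $\psi$ of Lemma \ref{lem:realize} has the required property.

(2) We use induction on the number of blow-ups from a minimal surface. The blow-up of an imaginary pair is itself a birational diffeomorphism. For the blow-up of a real point $q$, the induction hypothesis and (1) allow us to assume that $q$ lies on a standard surface $Y$ and that $q\notin E_Y$. Then $B_qY$ is standard.

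(3) By (2), we may work on a standard surface $Y$. By (1), the open sets $f^{-1}(Y'(\R)\setminus E_{Y'})$ cover $Y(\R)$. By the fragmentation lemma \cite[Chapter 2]{Ba}, a diffeomorphism isotopic to the identity is a product of diffeomorphisms isotopic to the identity, each compactly supported in one of these sets. Such a factor is conjugate by $f$ to the lift of a diffeomorphism of a minimal surface which preserves every component. So Corollary \ref{cor:lift} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The ``only if'' part was proved in Section \ref{sec:marking}. Conversely, let $\phi\colon X(\R)\to X'(\R)$ be admissible and send $\Lambda_X$ to $\Lambda_{X'}$. By Lemma \ref{lem:identity}(2) and Theorem \ref{thm:marking}, we may assume that $X$ and $X'$ are standard.

Let $\mathcal C$ be the set of crosscap systems $C$ on $X(\R)$ for which there are a standard surface $Y$ and an approximable diffeomorphism $\psi\colon X(\R)\to Y(\R)$ with $\psi(C)=E_Y$. This set contains $E_X$. It is closed under isotopies by Lemma \ref{lem:identity}(3), and under elementary moves by Lemma \ref{lem:realize} applied on $Y$.

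The system $C=\phi^{-1}(E_{X'})$ satisfies $\Lambda(C)=\Lambda(E_X)$. So $C\in\mathcal C$ by Lemma \ref{lem:moves}. Choose $Y$ and $\psi$ for $C$. Then $\phi\psi^{-1}$ is admissible and sends $E_Y$ to $E_{X'}$. By Lemma \ref{lem:descend}, it is isotopic to the lift of an admissible diffeomorphism between the minimal surfaces. It is approximable by Corollary \ref{cor:lift} and Lemma \ref{lem:identity}(3). Hence so is $\phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
Suppose that $\Aut(X(\R))$ is dense. Every component is a sphere or is non-orientable, and Theorem \ref{thm:index} excludes $N_g$ with $g\ge4$. Every permutation of the components induced by a homeomorphism is induced by a diffeomorphism, hence by an element of $\Aut(X(\R))$. With Theorem \ref{thm:BM}(1), this shows that the group is very transitive.

Conversely, if the group is very transitive, every diffeomorphism of $X(\R)$ is admissible. If no component has more than three crosscaps, Theorem \ref{thm:H}(2) shows that all crosscap systems on $X(\R)$ define the same marking. Then every diffeomorphism preserves $\Lambda_X$, and Theorem \ref{thm:main} applies.
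\end{proof}

\begin{rem}
By Theorem \ref{thm:main}, the birational diffeomorphisms preserving every component induce exactly the direct product of one group $\mathcal H_g$ for each component $N_g$ and one group $\Z/2$ for each sphere. Theorem \ref{thm:H}(1) gives a finite system of generators for this group of mapping classes.
\end{rem}

\subsection{Fibrewise M\"obius transformations}

We use the following normal form.

\begin{thm}[{\cite[Lemmas 15 and 17, Corollary 18]{BM}}]\label{thm:normal}
Let $\pi\colon Z\to\PP^1$ and $\pi'\colon Z'\to\PP^1$ be minimal conic bundles with singular fibres.

{\rm (1)} If $\pi(Z(\R))=\pi'(Z'(\R))$, there is a birational diffeomorphism $f\colon Z\dashrightarrow Z'$ with $\pi'f=\pi$.

{\rm (2)} Up to birational diffeomorphism, $Z(\R)$ is a compact surface $x^2+y^2=P(z)$ in $\R^3$, where the roots of the real polynomial $P$ are real and simple.
\end{thm}

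Fix such an equation. The set $I=\{P\ge0\}$ is a union of disjoint compact intervals $I_j$, and the part $S_j$ of $Z(\R)$ over $I_j$ is a sphere. Let $G$ be the subgroup of $\Aut(Z(\R))$ preserving every $S_j$, and let $\overline G$ be its closure in $\Diff(Z(\R))$. Theorem \ref{thm:BM}(1) holds for $G$, since we can add a point of each sphere to the tuples.

Put $w=x+iy$. For smooth functions $a,b\colon I\to\mathbb C$ with $|a|^2-P|b|^2>0$, define
$$
T_{a,b}(w,z)=\left(\frac{aw+Pb}{\bar bw+\bar a},\,z\right).
$$
Since $w\bar w=P$, the denominator does not vanish, and the numerator is $w$ times the conjugate of the denominator. So $T_{a,b}$ maps $Z(\R)$ to itself. Its inverse is $T_{\bar a,-b}$. If $a$ and $b$ are polynomials, then $T_{a,b}\in G$. By the Weierstrass theorem, $T_{a,b}\in\overline G$ in general. The maps $T_{a,0}$ are the twisting maps used in \cite{HM,BM}.

Let $V=x\,\partial_y-y\,\partial_x$.

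\begin{lem}\label{lem:mobius}
{\rm (1)} For every smooth real function $f$, the flows of $f(z)V$ and $f(z)yV$ lie in $\overline G$.

{\rm (2)} The diffeomorphism which is $w\mapsto\bar w$ on $S_j$ and the identity on the other spheres lies in $\overline G$.
\end{lem}

\begin{proof}
(1) The flow of $f(z)V$ is $T_{a,0}$ with $a=e^{itf/2}$. The field $f(z)yV$ gives the equation $\dot w=f(w^2-P)/2$. Its flow is $T_{a,b}$ with
$$
a=\cosh(tf\sqrt P/2),\qquad b=-\sinh(tf\sqrt P/2)/\sqrt P .
$$
These functions are smooth on $I$, because only even powers of $\sqrt P$ occur in their expansions. They satisfy $a^2-Pb^2=1$.

(2) Write $P=P_1P_2$, where $P_1$ is a quadratic polynomial vanishing at the ends of $I_j$. For real polynomials $a$ and $b$, consider the rational map which preserves $z$ and is given by
$$
w\longmapsto\frac{P_1aw+Pb}{bw+P_1a}=\bar w\,\frac{aw+P_2b}{a\bar w+P_2b}.
$$
The two expressions agree because $w\bar w=P_1P_2$. Let $(a,b)$ tend in the $C^\infty$ topology to $(0,1)$ on $I_j$ and to $(1,0)$ on the other intervals. On $S_j$ we have $P_2\ne0$, so the second expression is eventually regular there and tends to $\bar w$. On the other spheres we have $P_1\ne0$, so the first expression is eventually regular there and tends to $w$. The inverse map is obtained by replacing $b$ with $-b$, and it is regular for the same reasons. Thus these maps eventually lie in $G$.
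\end{proof}

\subsection{Vector fields whose flows lie in $\overline G$}

As in the work of Lukacki\u\i{} on the sphere \cite{Lu}, we pass to a Lie algebra. Let $\g$ be the set of smooth vector fields on $Z(\R)$ whose flows lie in $\overline G$. It is closed, because a flow depends continuously on its vector field. It is a linear subspace, by the product formula
$$
\exp t(\xi+\eta)=\lim_{n\to\infty}\bigl(\exp(t\xi/n)\exp(t\eta/n)\bigr)^n ,
$$
which holds in the $C^\infty$ topology on a compact manifold. It is invariant under $\overline G$. Differentiating $(\exp t\xi)^*\eta$ at $t=0$ then shows that it is closed under brackets.

We call $(v,W)=(z\circ g,\,g^*V)$, for $g\in G$, a {\em rotation pair\/}. Both $v$ and $W$ are real analytic, $Wv=0$, and $W$ has two zeros on each sphere. By Lemma \ref{lem:mobius}(1), $h(v)W\in\g$ for every smooth function $h$.

In the next lemma, differences of brackets produce a module of vector fields inside $\g$. This idea is familiar from the theory of the density property \cite{KK}.

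\begin{lem}\label{lem:module}
For each sphere $S_j$, there are a non-empty open set $U\subset S_j$ and a vector field $W'$ without zeros on $U$ such that $\Psi W'\in\g$ for all $\Psi\in C_c^\infty(U)$.
\end{lem}

\begin{proof}
We start with an observation. Given a rotation pair $(v,W)$ and a finite subset of $S_j$, there is a rotation pair $(v',W')$ such that $v'$ is injective on this subset and $Wv'\ne0$ on a dense open subset of $S_j$. Indeed, add to the subset two points on one orbit of $W$, and use Theorem \ref{thm:BM}(1) to send all the points to different heights. Then the analytic function $Wv'$ is not identically zero on $S_j$.

Applying this to $(z,V)$, we get a rotation pair $(v,W)$ with $Vv\not\equiv0$ on $S_j$. The map $(z,v)\colon Z(\R)\to\R^2$ is a local diffeomorphism wherever $Vv\ne0$. By Sard's theorem, it has a regular value in the image of $S_j$. The preimage of a small open rectangle $R$ about this value is a disjoint union $U_1\sqcup\dots\sqcup U_m\subset S_j$, and each $U_i$ is mapped diffeomorphically onto $R$.

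Apply the observation to $(v,W)$ and the $m$ preimages of the regular value, and let $(v',W')$ be the resulting pair. After shrinking $R$, the sets $v'(U_i)$ have disjoint closures. The functions $x$ and $Wv'$ and the field $W'$ vanish only on nowhere dense closed subsets of $S_j$. So, after passing to a smaller rectangle inside $R$, none of them vanishes anywhere on $U=U_1$.

For a vector field $A$ and a function $\Phi$, put
$$
L_A(\Phi)=\Phi\,[A,W]+(A\Phi)\,W-(W\Phi)\,A .
$$
Let $A$ be $V$ or $yV$. Since $Az=0$ and $Wv=0$, Lemma \ref{lem:mobius}(1) gives
$$
L_A\bigl(f(z)h(v)\bigr)=[f(z)A,\,h(v)W]\in\g
$$
for all smooth $f$ and $h$. By linearity and polynomial approximation, $L_A(F(z,v))\in\g$ for every smooth function $F$ on $\R^2$. Since $Vy=x$, the Leibniz rule gives, for every function $\Phi$,
\begin{equation}\label{eq:first}
L_V(y\Phi)-L_{yV}(\Phi)=x\Phi W .
\end{equation}

Let $\Psi\in C_c^\infty(U)$. There are $F_1,F_2\in C_c^\infty(R)$ such that $F_1(z,v)=y\Psi/x$ and $F_2(z,v)=\Psi/x$ on $U$. The field
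$$
\xi=L_V(F_1(z,v))-L_{yV}(F_2(z,v))
$$
lies in $\g$ and is supported in $U_1\cup\dots\cup U_m$. By (\ref{eq:first}), it equals $\Psi W$ on $U$. If $h$ vanishes on $v'(U_2),\dots,v'(U_m)$, then
$$
[h(v')W',\Psi W]=[h(v')W',\xi]\in\g .
$$
We may take $h(t)=1$ or $h(t)=t$ on $v'(U)$. So $[W',\Psi W]$ and $[v'W',\Psi W]$ lie in $\g$ for every $\Psi\in C_c^\infty(U)$. Since $W'v'=0$, we obtain
$$
\Psi\,(Wv')\,W'=[W',v'\Psi W]-[v'W',\Psi W]\in\g .
$$
As $Wv'$ has no zero on $U$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:all}
The group $\overline G$ contains every diffeomorphism of $Z(\R)$ which preserves each sphere.
\end{lem}

\begin{proof}
Let $\mathfrak m$ be the set of fields $\xi$ such that $f\xi\in\g$ for every smooth function $f$. This is a $G$-invariant module over the smooth functions. Let $\mathfrak m_q\subset T_qZ(\R)$ be the space of its values at $q$. Since $G$ is transitive on $S_j$, the dimension of $\mathfrak m_q$ is constant on $S_j$. It is positive by Lemma \ref{lem:module}. If it were $1$, the spaces $\mathfrak m_q$ would form a smooth line field on a $2$-sphere, which is impossible. So it is $2$, and a partition of unity shows that $\g$ contains all vector fields.

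The flows of the fields supported on $S_j$ generate a non-trivial normal subgroup of the identity component of $\Diff(S_j)$. This component is a simple group \cite{Th}, and it consists of all orientation preserving diffeomorphisms \cite{Sm}. Lemma \ref{lem:mobius}(2) supplies the remaining diffeomorphisms.
\end{proof}

\subsection{Interpolation on a finite set}

\begin{proof}[Proof of Theorem \ref{thm:min-approx}]
Take a birational map $Z\dashrightarrow Z'$ which induces the same bijection of components as $\phi$, and decompose it into links. All intermediate surfaces have two or three real components, so they are conic bundles. A link which is not an isomorphism preserves the fibrations, and so it identifies the two systems of intervals. By Theorem \ref{thm:normal}(1), some birational diffeomorphism acts on the components in the same way as this link. Thus there is a birational diffeomorphism which acts on the components as $\phi$ does. We may therefore assume that $Z=Z'$ is in the normal form above and that $\phi$ preserves each sphere. By Lemma \ref{lem:all}, $\phi$ is the limit of a sequence $f_n\in G$.

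It remains to correct $f_n$ on $\Sigma=\{p_1,\dots,p_k\}$. Choose $g,g'\in G$ whose rotation pairs $(v,W)$ and $(v',W')$ have two properties: each of $v$ and $v'$ is injective on $\Sigma$, and $W$ and $W'$ are linearly independent at each $p_l$. These conditions are open in the $C^1$ topology, and some pair of diffeomorphisms isotopic to the identity satisfies them. So $g$ and $g'$ exist by Lemma \ref{lem:all}.

Take real polynomials $h_l$ and $h'_l$ with $h_l(v(p_m))=h'_l(v'(p_m))=\delta_{lm}$. For $s,t\in\R^k$, put $a_s=1+i\sum_l s_lh_l$ and $a'_t=1+i\sum_l t_lh'_l$, and define
$$
\theta_{s,t}=(g^{-1}T_{a_s,0}\,g)\circ(g'^{-1}T_{a'_t,0}\,g')\in G .
$$
This is a smooth family with $\theta_{0,0}=\mathrm{id}$. The differential of $\theta_{s,t}(p_l)$ at the origin is
$$
(s,t)\longmapsto 2s_lW(p_l)+2t_lW'(p_l).
$$
Hence $(s,t)\mapsto(\theta_{s,t}(p_1),\dots,\theta_{s,t}(p_k))$ is a local diffeomorphism at the origin. Since $f_n^{-1}\phi(p_l)\to p_l$, for large $n$ there are parameters $(s(n),t(n))\to(0,0)$ such that $\theta_{s(n),t(n)}(p_l)=f_n^{-1}\phi(p_l)$ for all $l$. The birational diffeomorphisms $f_n\circ\theta_{s(n),t(n)}$ agree with $\phi$ on $\Sigma$ and converge to $\phi$.
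\end{proof}

\end{document}
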